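\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title{Density snapshots certify superfluid correlations in an attractive Fermi-Hubbard system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Superfluidity in the attractive Fermi-Hubbard model is described by an off-diagonal correlator, whereas a quantum gas microscope records occupation numbers. A pseudo-spin symmetry connects the two, but only at half-filling on an ideal bipartite lattice \cite{Yang1990}. Elsewhere, the claim that charge-density-wave correlations bound superfluid correlations from below has rested on a heuristic argument and numerical checks \cite{Mitra2018}. Here we prove this claim for a spin-balanced gas in grand-canonical equilibrium, on any lattice, in any trap, and at any filling, temperature and attraction. It follows from a stronger bound, obtained as an eigenvalue from the joint occupation probabilities of two sites. This bound is exact without interactions, at half-filling on bipartite lattices and, for neighboring sites, to leading order in the tunneling. The doublon version of the claim is false above half-filling, and we give its sharp replacement. The bounds require no knowledge of the Hubbard parameters or the temperature.
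\end{abstract}

\maketitle

Lattice fermions with a local attraction are a standard setting for the study of pairing \cite{Micnas1990}. The first site-resolved experiment on this system, by Mitra \emph{et al.}, found checkerboard density correlations and used them as evidence for superfluid correlations \cite{Mitra2018}. Later experiments resolved the spatial structure of the pairs \cite{Chan2020,Hartke2023}. Evidence for a three-dimensional superfluid has recently been obtained by comparing doublon fractions with quantum Monte Carlo \cite{Zhu2026}. In these experiments phase coherence is not itself measured. The proposed ways to access it add coherent operations before imaging \cite{Schloemer2024,Mark2024} or rely on simulated training data \cite{Xiao2022}. It is therefore useful to know how much coherence is guaranteed by ordinary images alone.

We consider fermions on a finite set of sites in the grand-canonical state $e^{-\beta\mathcal H}/Z$, with
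\begin{equation}\label{eq:H}
\mathcal H=\sum_{r,s,\sigma}h_{rs}c^\dagger_{r\sigma}c_{s\sigma}+\sum_\alpha U_\alpha n_{\alpha\uparrow}n_{\alpha\downarrow},\quad U_\alpha\le0 .
\end{equation}
The matrix $h$ is real, symmetric and otherwise arbitrary. It contains tunneling of any range, the trap and the chemical potential $\mu$. The operator $n_{\alpha\sigma}$ counts atoms of spin $\sigma$ in a real normalized orbital $\phi_\alpha$. In the Hubbard model these orbitals are the sites, but we also allow them to overlap. Let $\Delta_r=c_{r\downarrow}c_{r\uparrow}$, $\Delta^x_r=\Delta_r+\Delta_r^\dagger$ and $n^d_r=\Delta^\dagger_r\Delta_r$. For two distinct sites, the density, doublon and superfluid correlators are
\begin{equation}
\begin{gathered}
C^n=\avg{n_rn_s}_c,\qquad C^d=4\avg{n^d_rn^d_s}_c,\\
C^\Delta=\avg{\Delta^x_r\Delta^x_s}=2\avg{\Delta^\dagger_r\Delta_s},
\end{gathered}
\end{equation}
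where the subscript $c$ denotes the connected part.

At half-filling on a bipartite lattice, pseudo-spin symmetry gives $\abs{C^n}=C^\Delta$ \cite{Yang1990}. Doping, a trap and tunneling within a sublattice each break this symmetry. Ref.~\cite{Mitra2018} argued from the canting of the pseudo-spins that $\abs{C^n}\le C^\Delta$ after doping. It also stated that $\abs{C^d}\le C^\Delta$ at any filling, and checked this numerically over the experimental parameter range.

Existing rigorous methods stop short of these inequalities. Spin-reflection positivity gives the sign of $C^\Delta$ and relations between bulk order parameters \cite{Lieb1989,Tian1992,Miyao2016,Goto2025}. Inequalities of the Weingarten type use the positivity of an auxiliary-field measure \cite{Weingarten1983,Zhang2025}. If $G$ is the Green function in a given field and $\mathbb E$ is the field average, then $C^\Delta=2\,\mathbb E[G_{rs}^2]$ and $C^n=-2\,\mathbb E[G_{rs}G_{sr}]+4\,\mathrm{Cov}(G_{rr},G_{ss})$. The Cauchy-Schwarz inequality bounds the first term of $C^n$ by $C^\Delta$ but gives no control of the second.

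Here we bound the full correlator. Our starting point is the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi \cite{Rayudu2026a}, which locates the zeros of the partition function in a complex pairing field. That theorem has been used for analyticity and spectral gaps in a nonzero field, and related structure underlies an efficient Monte Carlo algorithm \cite{Rayudu2026b}. We turn it into correlation inequalities at zero field, which to our knowledge are new. All proofs are given in the Methods.

Let $p_{ab}$ be the probability of finding $a$ atoms on site $r$ and $b$ atoms on site $s$, with $a,b\in\{0,1,2\}$. This $3\times3$ table is available from microscopes with full charge readout \cite{Hartke2023}. Define
\begin{equation}
N=Jp^TJp,\qquad J=\begin{pmatrix}0&0&2\\0&-1&0\\2&0&0\end{pmatrix}.
\end{equation}
Our main result is that, for every Hamiltonian of the form (\ref{eq:H}) and every temperature, $N$ has real eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ with $\lambda_2\ge0$, and
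\begin{equation}\label{eq:main}
B\equiv\sqrt{\lambda_2}\ \le\ C^\Delta\ \le\ \sqrt{\lambda_1}.
\end{equation}
The number $B$ is in turn at least as large as four simpler quantities:
\begin{align}
\abs{C^n}&\le B,\label{eq:dens}\\
2\left|\sqrt{p_{02}p_{20}}-\sqrt{p_{00}p_{22}}\right|&\le B,\label{eq:four}\\
2\left|\sqrt{\avg{n^d_rn^d_s}}-\sqrt{\avg{n^d_r}\avg{n^d_s}}\right|&\le B,\label{eq:doub}\\
\tfrac12\left|\sqrt{\avg{\pi_r\pi_s}}-\sqrt{\avg{\pi_r}\avg{\pi_s}}\right|&\le B,\label{eq:par}
\end{align}
where $\pi_r=(-1)^{n_r}$. Equations~(\ref{eq:main}) and (\ref{eq:dens}) prove that $\abs{C^n}\le C^\Delta$ at every separation, with no symmetry and no local density approximation. Equation~(\ref{eq:doub}) needs only doublon images. Equation~(\ref{eq:par}) needs only the parity images of a standard microscope.

All of these statements come from one inequality. Take any real function $f$ of $n_s$, with values $f_0,f_1,f_2$, and put $m_a=\sum_bp_{ab}f_b$. Then
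\begin{equation}\label{eq:master}
4m_0m_2-m_1^2\ \ge\ (C^\Delta)^2\,(f_0f_2-f_1^2).
\end{equation}
The left side equals $4[\avg{f}\avg{n_{r\uparrow}n_{r\downarrow}f}-\avg{n_{r\uparrow}f}\avg{n_{r\downarrow}f}]$. For free fermions Eq.~(\ref{eq:master}) is an identity that follows from Wick's theorem, and attraction can shift it in only one direction. The bound $B$ is the smallest value of $C^\Delta$ for which Eq.~(\ref{eq:master}) holds for all $f$.

The lower bound is attained in three different regimes. First, $B=C^\Delta$ for free fermions at any filling and in any potential. Second, $B=C^\Delta$ in the half-filled bipartite Hubbard model at any $U\le0$, so nothing is lost relative to the symmetry argument. Third, $B=C^\Delta$ in a symmetric double well at any $U\le0$, $\mu$ and $T$. As a result, $B/C^\Delta\to1$ for neighboring sites of a uniform lattice as the tunneling $t\to0$, at every filling.

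Away from half-filling, $B$ can be much larger than the correlators used previously. In the limit of tightly bound pairs there are no singly occupied sites, and $C^n=C^d=4(p_{00}p_{22}-p_{02}p_{20})$. The left side of Eq.~(\ref{eq:four}) then exceeds $\abs{C^d}$ by the factor $[2\sqrt{p_{02}p_{20}}+2\sqrt{p_{00}p_{22}}]^{-1}\ge1$. For weakly correlated sites at filling $n$ this factor is $1/[n(2-n)]$, which diverges for a dilute gas.

The doublon inequality $\abs{C^d}\le C^\Delta$ is thus correct for tightly bound pairs, but it does not hold in general. For neighboring sites and any fixed $U$, the ratio $\abs{C^d}/C^\Delta$ tends to $n^2$ at high temperature, and so exceeds one at every filling above $n=1$. This does not conflict with the numerical check in Ref.~\cite{Mitra2018}, which covered a limited range of parameters. The general statement follows from Eq.~(\ref{eq:doub}):
\begin{equation}\label{eq:Cd}
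\abs{C^d}\le2\left(\sqrt{\avg{n^d_rn^d_s}}+\sqrt{\avg{n^d_r}\avg{n^d_s}}\right)C^\Delta\le4C^\Delta .
\end{equation}
Free fermions saturate the first inequality, and the limit $n\to2$ shows that the constant 4 cannot be lowered.

As an illustration, consider the value $C^d=-0.155(6)$ reported for half-filled neighboring sites \cite{Mitra2018}. For $C^d<0$, the left side of Eq.~(\ref{eq:doub}) decreases with $\avg{n^d_r}\avg{n^d_s}$ at fixed $C^d$. Since $\avg{n^d}\le1/2$ at half-filling,
\begin{equation}
C^\Delta\ge1-\sqrt{1-\abs{C^d}}=0.081(3).
\end{equation}
This is about half of the bound inferred there, because it uses doublon images and no simulation. In exchange, it remains valid with the trap, the longer-range tunneling and the density-dependent tunneling that were identified in that experiment. In the ideal half-filled model, measuring the whole table $p$ removes the gap entirely.

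The bounds tolerate imperfect imaging. If each atom is detected independently with probability $\eta$, the measured table gives exactly $\eta^2B$, so uncorrected data still yield a valid lower bound. Spin balance and the ensemble, on the other hand, are real assumptions. Imbalanced free fermions have $C^n=-g_\uparrow^2-g_\downarrow^2$ and $C^\Delta=2g_\uparrow g_\downarrow$, with $g_\sigma=\avg{c^\dagger_{r\sigma}c_{s\sigma}}$, and violate $\abs{C^n}\le C^\Delta$ whenever $g_\uparrow\ne g_\downarrow$. So does a double well holding exactly two atoms at infinite temperature.

The inequality $\abs{C^n}\le C^\Delta$ also constrains the phase diagram. Long-range order in $C^n$ forces off-diagonal long-range order of at least the same size. Conversely, Koma and Tasaki bounded $C^\Delta$ by a decaying power of distance in two-dimensional Hubbard models with finite-range tunneling at $T>0$ \cite{Koma1992}. The same bound now applies to $C^n$, even when a density wave would break only a discrete symmetry. A particle-hole transformation of one spin species \cite{Ho2009} carries our result to the half-filled repulsive model on a bipartite lattice, in any Zeeman field along $z$. There it reads $\abs{\avg{S^z_rS^z_s}_c}\le\abs{\avg{S^x_rS^x_s}}$, the anisotropy observed in Ref.~\cite{Brown2017}.

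In conclusion, the occupation statistics of two sites give rigorous lower and upper bounds on the superfluid correlator of a spin-balanced attractive lattice gas. The guarantee that previously required pseudo-spin symmetry holds at all fillings and in realistic lattices. The lower bound vanishes when the two occupations are independent, so it does not by itself establish long-range order in a doped superfluid. Whether the statistics of larger clusters can do so is an open question.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\onecolumngrid

\section{\Large Methods}

{\bf Zeros in a complex pairing field} We call a polynomial \emph{stable} if it is either identically zero or nonzero whenever all its variables have positive real part. By Hurwitz's theorem, a limit of stable polynomials of bounded degree is stable. In particular, stability survives fixing a variable at a point of the closed right half-plane.

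We need a version of the theorem of Ref.~\cite{Rayudu2026a} with operator insertions, and prove it for completeness. The use of an indefinite form follows that work. The treatment of the interaction is a special case of a lemma of Lieb and Sokal \cite{Lieb1981}.

For a real invertible matrix $g$, let $\Gamma(g)$ be the operator that applies $g$ to the orbital of every atom, of either spin. For a real normalized orbital $\phi$, let $\Delta_\phi=c_{\phi\downarrow}c_{\phi\uparrow}$. The claim is that \emph{the trace of any product of factors}
\begin{equation}\label{eq:factors}
\Gamma(g),\qquad 1+z\Delta_\phi^\dagger,\qquad 1+w\Delta_\phi,\qquad e^{-\tau\mathcal H}\quad(\tau\ge0)
\end{equation}
\emph{is stable in the variables $z$ and $w$}. Each pair factor has its own variable and its own orbital.

Suppose first that only the first three types occur. In the Nambu modes $\psi=(c_\uparrow,c_\downarrow^\dagger)$ they are the second quantizations of the matrices
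\begin{equation}
\begin{pmatrix}g&0\\0&(g^T)^{-1}\end{pmatrix},\qquad
\begin{pmatrix}1&z\phi\phi^T\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\w\phi\phi^T&1\end{pmatrix},
\end{equation}
with an extra scalar factor $\det g$ in the first case. The trace is therefore a nonzero constant times $\det(1+M)$, where $M$ is the product of these matrices. For a vector $\xi=(\xi_1,\xi_2)$ put $q(\xi)=\mathrm{Re}\,\xi_1^\dagger\xi_2$. The first matrix preserves $q$, because $g$ is real. The second raises $q$ by $\mathrm{Re}\,z\,\abs{\phi^T\xi_2}^2$, and the third by $\mathrm{Re}\,w\,\abs{\phi^T\xi_1}^2$.

Assume that $\det(1+M)=0$ at a point where all real parts are positive. Then $M\xi=-\xi$ for some $\xi\ne0$, and $q(M\xi)=q(\xi)$. Every increment of $q$ along the product must vanish. Each pair factor thus leaves the vector on which it acts unchanged, and it does so for any value of its variable. Hence $M\xi=-\xi$ for all values of the variables, and the trace is identically zero. This proves stability.

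To include interactions, let $F=F_0+F_1z+F_2w+F_3zw$ be stable, where the $F_j$ are polynomials in the remaining variables. We show that $F_0+\epsilon F_3$ is stable for $\epsilon>0$. We may assume $F\not\equiv0$. Fix the remaining variables in the open right half-plane and take $\delta>0$. The polynomial $\zeta\mapsto F(\delta+\zeta,\delta+\zeta)$ has constant term $F(\delta,\delta)\neq0$, quadratic coefficient $F_3$, and no root with $\mathrm{Re}\,\zeta\ge0$. If $F_3\ne0$, the product of its two roots is $F(\delta,\delta)/F_3$. A product of two numbers with negative real parts is never a negative real number. Thus $F(\delta,\delta)+\epsilon F_3\neq0$, whether or not $F_3$ vanishes. Letting $\delta\to0$ proves the assertion.

Applied to the adjacent factors $(1+z\Delta^\dagger_\phi)(1+w\Delta_\phi)$, this operation produces $1+\epsilon\Delta_\phi^\dagger\Delta_\phi=e^{\kappa n_{\phi\uparrow}n_{\phi\downarrow}}$ with $\kappa=\ln(1+\epsilon)$. Such factors may therefore be inserted anywhere, for any $\kappa\ge0$. By the Lie product formula, $e^{-\tau\mathcal H}$ is a limit of products of these factors and of $\Gamma(e^{-\tau h/L})$ as $L\to\infty$. Hurwitz's theorem completes the proof of the claim.

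\medskip
{\bf Bound on superfluid correlations} For real $u$ define
\begin{equation}
W_r(u;z,w)=(1+z\Delta_r^\dagger)\,u^{n_r}(1+w\Delta_r)=u^{n_r}+z\Delta_r^\dagger+w\Delta_r+zw\,n_r^d .
\end{equation}
For $u\ne0$ the operator $u^{n_r}$ has the form $\Gamma(g)$, and $u=0$ is reached by continuity. It follows that
\begin{equation}\label{eq:G}
\mathcal G=\avg{W_r(u;z,w)\,W_s(v;z',w')}
\end{equation}
is stable in $(z,w,z',w')$ for all real $u$ and $v$. Write $P=\avg{\Delta_r^\dagger\Delta_s}=C^\Delta/2$. It is real because $\mathcal H$ is a real matrix in the occupation basis, and so it also equals $\avg{\Delta_r\Delta_s^\dagger}$. Setting $u=v=1$ and $w=z'=0$ gives $\mathcal G=1+Pzw'$. Stability then requires $P\ge0$, recovering the known sign.

Take $f$ with $f_0=1$ and $m_2\neq0$, and let $Q=f_2-f_1^2$. Choose $v=f_1$ and the boundary values $z'=i$ and $w'=-iQ$. Then
\begin{equation}
W_s=f(n_s)+i\Delta_s^\dagger-iQ\Delta_s .
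\end{equation}
Only terms that conserve atom number contribute to $\mathcal G$. With $m(u)=m_0+m_1u+m_2u^2$, we find
\begin{equation}\label{eq:G2}
\mathcal G=m(u)-iQPz+iPw+m_2zw
=m_2\left[\Big(z+\frac{iP}{m_2}\Big)\Big(w-\frac{iQP}{m_2}\Big)+\frac{m_2m(u)-QP^2}{m_2^2}\right].
\end{equation}
Suppose that the last fraction equals $-\rho^2$ for some $\rho>0$. Then $\mathcal G$ vanishes at $z=\rho-iP/m_2$ and $w=\rho+iQP/m_2$, which both have positive real part. This is impossible, since $\mathcal G$ is stable and not identically zero. Therefore $m_2m(u)\ge QP^2$ for every real $u$. This step is an instance of the Rayleigh inequality for stable polynomials \cite{Choe2004,Branden2007}.

The choice $u=-m_1/(2m_2)$ gives $m_0m_2-m_1^2/4\ge QP^2$, which is Eq.~(\ref{eq:master}). Both sides of Eq.~(\ref{eq:master}) are quadratic forms in $f$, so the condition $f_0=1$ can be relaxed to $f_0\ne0$. The conditions $f_0\ne0$ and $m_2\ne0$ hold on a dense set, because $m_2=\avg{n_r^d}>0$ for $f\equiv1$. By continuity Eq.~(\ref{eq:master}) holds for all $f$. Like the bounds derived below, it passes to the limits of zero temperature and infinite volume.

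\medskip
{\bf Eigenvalue form of the bound} Let $K=J^{-1}$, so that $f^TKf=f_0f_2-f_1^2$, and let $S=p^TJp$. Both $J$ and $K$ have signature $(+,-,-)$. The algebra below is that of Lorentz singular values, familiar from two-qubit states \cite{Verstraete2001}. Define
\begin{equation}
I=\{\lambda\in\mathbb R:\ R_\lambda=S-\lambda K\ \text{is positive semidefinite}\}.
\end{equation}
Equation~(\ref{eq:master}) says that $(C^\Delta)^2\in I$. For $\lambda\in I$, the matrix $N-\lambda=JR_\lambda$ has the same characteristic polynomial as $R_\lambda^{1/2}JR_\lambda^{1/2}$. The latter is symmetric, with at most one positive and at most two negative eigenvalues. Hence the eigenvalues of $N$ are real, and $\lambda_2\le\lambda\le\lambda_1$.

The set $I$ contains no negative number. Otherwise $S$ would be positive definite on a plane where $K$ is negative definite, whereas $p^TJp$ has at most one positive eigenvalue.

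It remains to show that the minimum $\lambda_*$ of the closed set $I$ equals $\lambda_2$. The matrix $R=R_{\lambda_*}$ is singular, since otherwise $\lambda_*$ could be lowered. So $\lambda_*$ is an eigenvalue of $N$. If $\lambda_*>\lambda_2$, then $\lambda_*=\lambda_1$ and $R^{1/2}JR^{1/2}$ has two negative eigenvalues. In that case $R$ has rank two and $J$ is negative definite on its range. Let $f$ span the kernel of $R$. The nonzero vector $Kf$ is $J$-orthogonal to the range of $R$, so the signature of $J$ gives $f^TKf=(Kf)^TJ(Kf)>0$. But then $R+\epsilon K$ is positive definite for small $\epsilon>0$, contradicting the minimality of $\lambda_*$.

Thus $\lambda_2=\min I\ge0$. This proves Eq.~(\ref{eq:main}). It also shows that Eq.~(\ref{eq:master}) holds with $B$ in place of $C^\Delta$, and with no smaller nonnegative number.

\medskip
{\bf Explicit bounds} Let $\Phi(u,v)=\avg{u^{n_r}v^{n_s}}$. Equation~(\ref{eq:master}) with $f_b=v^b$ shows that $\Phi$ does not change sign as a function of real $u$. Exchanging the sites gives the same in $v$. Since $\Phi(1,1)=1$, the function $\Phi(1,v)$ is positive except at one point at most. By continuity, $\Phi\ge0$ for all real $u$ and $v$.

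Now take $f_b=\gamma v^b+\gamma'v'^b$ with real $\gamma$ and $\gamma'$. Then $f_0f_2-f_1^2=\gamma\gamma'(v-v')^2$ and $m(u)=\gamma\Phi(u,v)+\gamma'\Phi(u,v')$. Every quadratic polynomial satisfies
\begin{equation}
m(u)m(u')=\big[m_0+\tfrac12m_1(u+u')+m_2uu'\big]^2+\tfrac14(u-u')^2(4m_0m_2-m_1^2).
\end{equation}
Equation~(\ref{eq:master}) with the constant $B$ therefore gives $m(u)m(u')\ge\gamma\gamma'\ell^2$, where $\ell=\frac12B\abs{u-u'}\abs{v-v'}$. With $X=\Phi(u,v)\Phi(u',v')$ and $Y=\Phi(u,v')\Phi(u',v)$, this reads
\begin{equation}
\Phi(u,v)\Phi(u',v)\,\gamma^2+(X+Y-\ell^2)\,\gamma\gamma'+\Phi(u,v')\Phi(u',v')\,\gamma'^2\ge0
\end{equation}
for all $\gamma$ and $\gamma'$. The discriminant condition $(X+Y-\ell^2)^2\le4XY$ implies $\ell^2\ge(\sqrt X-\sqrt Y)^2$, that is,
\begin{equation}\label{eq:triangle}
\left|\sqrt{\Phi(u,v)\Phi(u',v')}-\sqrt{\Phi(u,v')\Phi(u',v)}\right|\le\tfrac12B\,\abs{u-u'}\,\abs{v-v'} .
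\end{equation}

For $u=v=1$ and $u'=v'=1+\epsilon$, the left side is $\frac12\epsilon^2\abs{\partial_u\partial_v\ln\Phi(1,1)}+O(\epsilon^3)$. The mixed derivative equals $C^n$, which proves Eq.~(\ref{eq:dens}). Taking $u=v=0$, dividing by $u'^2$ and letting $u'=v'\to\infty$ gives Eq.~(\ref{eq:four}). The same limit with $u=v=1$ gives Eq.~(\ref{eq:doub}). The choice $u=v=1$ and $u'=v'=-1$ gives Eq.~(\ref{eq:par}). Multiplying Eq.~(\ref{eq:doub}) by twice the sum of its two square roots gives Eq.~(\ref{eq:Cd}).

\medskip
{\bf Cases of equality} For free fermions let $g_{rs}=\avg{c^\dagger_{r\uparrow}c_{s\uparrow}}$ and $\nu_r=\avg{n_{r\uparrow}}$. Wick's theorem gives
\begin{equation}\label{eq:free}
C^\Delta=-C^n=2g_{rs}^2,\qquad \avg{n^d_r}=\nu_r^2,\qquad\avg{n^d_rn^d_s}=(\nu_r\nu_s-g_{rs}^2)^2 .
\end{equation}
Hence $B=C^\Delta$, and Eq.~(\ref{eq:doub}) is saturated. In the half-filled bipartite model $\abs{C^n}=C^\Delta$ \cite{Yang1990}, and the chain $\abs{C^n}\le B\le C^\Delta$ again forces equality.

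In a symmetric double well, the tunneling annihilates the state $(\Delta_r^\dagger-\Delta_s^\dagger)\lvert0\rangle/\sqrt2$. This is therefore an eigenstate with energy $E=U-2\mu$, and its weight is $p_{02}-P=e^{-\beta E}/Z$. We also have $p_{20}=p_{02}$, $p_{00}=1/Z$ and $p_{22}=e^{-2\beta E}/Z$. Thus
\begin{equation}\label{eq:dimer}
P=\sqrt{p_{02}p_{20}}-\sqrt{p_{00}p_{22}},
\end{equation}
and Eq.~(\ref{eq:four}) gives $B=C^\Delta$.

On a finite uniform lattice, both sides of Eq.~(\ref{eq:dimer}) are analytic in $t$ near $t=0$ at fixed $U$, $\mu$ and $T$. At order $t^2$, bonds other than $rs$ do not contribute to $P$. They change $p$ only through its one-site marginals, and the right side of Eq.~(\ref{eq:dimer}) vanishes on every product table. Both sides thus have the $t^2$ coefficient of the double well. That coefficient is positive, because $2P$ is the difference between the weights of the even and odd pair states, and only the even one gains weight by coupling to the bond singlet. Therefore $B/C^\Delta\to1$.

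\medskip
{\bf Doublon correlations at high temperature} Consider neighboring sites of a uniform Hubbard lattice, and expand in $\beta$ at fixed $\beta\mu$, $t$ and $U$. A connected correlator between $r$ and $s$ needs tunneling terms that link the two sites, and each site must be acted on by an even number of fermion operators. The leading contribution is of order $\beta^2t^2$ and comes from using the bond $rs$ twice. It does not involve $U$, so it can be read from Eq.~(\ref{eq:free}) with $\nu=n/2$ and $g_{rs}\simeq\beta t\nu(1-\nu)$:
\begin{equation}
C^\Delta=2\beta^2t^2\nu^2(1-\nu)^2+O(\beta^3),\qquad
C^d=-8\beta^2t^2\nu^4(1-\nu)^2+O(\beta^3).
\end{equation}
For $0<n<2$ the ratio $\abs{C^d}/C^\Delta$ tends to $4\nu^2=n^2$.

\medskip
{\bf Imaginary-time correlations} The proof also applies when $W_r$ in Eq.~(\ref{eq:G}) is replaced by $e^{\tau\mathcal H}W_re^{-\tau\mathcal H}$ with $0<\tau<\beta$, and $r=s$ is then allowed. The two occurrences of $P$ in Eq.~(\ref{eq:G2}) become $P_+=\avg{\Delta_r^\dagger(\tau)\Delta_s}$ and $P_-=\avg{\Delta_r(\tau)\Delta_s^\dagger}$, which are nonnegative as before. Equation~(\ref{eq:master}) holds with $(C^\Delta)^2$ replaced by $4P_+P_-$. The derivation of Eq.~(\ref{eq:dens}) uses only this inequality and $\Phi>0$ near $(1,1)$. It yields
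\begin{equation}
\abs{\avg{n_r(\tau)n_s}_c}\le2\sqrt{P_+P_-}\le\avg{\Delta^x_r(\tau)\Delta^x_s}.
\end{equation}
Integrating over $\tau$ shows that the static response $\abs{\partial\avg{n_r}/\partial\mu_s}$ to a local potential is a lower bound on the pair susceptibility between the same sites.

\medskip
{\bf Corrections to the Hubbard model} Real tunneling amplitudes of any range are already contained in $h$. For the interaction, project an attractive contact potential onto finitely many real Wannier functions $w_r(\mathbf x)$. The field operator becomes $\sum_rw_r(\mathbf x)c_{r\sigma}$. It equals $\lVert w(\mathbf x)\rVert$ times the annihilator of the real normalized orbital $\phi_{\mathbf x}=w(\mathbf x)/\lVert w(\mathbf x)\rVert$. For a coupling constant $g_0<0$ the interaction is thus
\begin{equation}
g_0\int d^3x\,\lVert w(\mathbf x)\rVert^4\,n_{\phi_{\mathbf x}\uparrow}n_{\phi_{\mathbf x}\downarrow},
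\end{equation}
which is a limit of sums of the form (\ref{eq:H}). Our bounds therefore hold with density-dependent tunneling, provided that the pair hopping and off-site terms of the same projection are kept. Higher bands are covered by letting $r$ and $s$ label Wannier orbitals. If the detector sums over bands, the modulus of the density correlator between two sites is at most the sum of $C^\Delta$ over their orbitals.

\medskip
{\bf Imperfect detection and drifts} Independent detection with probability $\eta>0$ maps $p$ to $DpD^T$, where $D_{a'a}$ is the binomial probability of recording $a'$ atoms out of $a$. The vector $D^Tf$ has entries
\begin{equation}
f_0,\qquad(1-\eta)f_0+\eta f_1,\qquad(1-\eta)^2f_0+2\eta(1-\eta)f_1+\eta^2f_2 .
\end{equation}
Substitution gives $DKD^T=\eta^2K$, or equivalently $D^TJD=\eta^2J$. Hence $N$ is mapped to $\eta^4(D^T)^{-1}ND^T$, and $B$ to $\eta^2B$.

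Finally, suppose that the temperature, chemical potential or couplings vary from shot to shot, while the two sites remain equivalent so that $p=p^T$. The three lower bounds
\begin{equation}
-C^n,\qquad2\big(p_{02}-\sqrt{p_{00}p_{22}}\big),\qquad2\Big(\avg{n^d_r}-\sqrt{\avg{n^d_rn^d_s}}\Big)
\end{equation}
are convex functions of a symmetric table $p$, while $C^\Delta$ is linear in the state. By Jensen's inequality, their values on the pooled data are lower bounds on the shot-averaged $C^\Delta$.

\end{document}
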